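\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf Differential functions with large families\\ of singular modules\par}

{\vspace{5mm}\par\noindent\hspace*{5mm}\parbox{0.92\textwidth}{\small
Differential functions that admit a family of singular modules depending on an arbitrary function
of all variables are classified locally up to point transformations.
The order, the number of independent variables, the module dimension and the singularity co-order are arbitrary,
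and the family is not required to lie in a meta-singular module.
There are four normal forms. One is the known form for involutive meta-singular modules,
and the others are built from Monge cones, bivector fields and nonlinear line complexes.
A second arbitrary function of all variables never occurs, and the sharp bound on the size of a family is found.
Multidimensional nonlinear wave equations and the equation of timelike minimal hypersurfaces
have such families although they have no meta-singular modules.
}\par\vspace{4mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The nonclassical method of Bluman and Cole~\cite{BC} looks for solutions of a partial differential equation
whose graphs are tangent to an involutive module~$Q$ of vector fields.
The determining equations for~$Q$ are usually overdetermined.
They behave differently when the order of the equation drops on $Q$-invariant graphs.
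For evolution equations this produces the familiar no-go case,
in which finding the modules is as hard as solving the equation~\cite{ZL}.

Kunzinger and Popovych~\cite{KP} isolated this phenomenon for two independent variables
and called the corresponding vector fields singular.
Boyko, Kunzinger and Popovych~\cite{BKP} treated $n$ independent variables.
Their main structural result \cite[Theorem~19]{BKP} gives normal forms for differential functions
with a family of singular $p$-dimensional modules that depends on an arbitrary function of all variables
\emph{and lies in one fixed $(p{+}1)$-dimensional module}, called meta-singular.
They also observed that generalized wave equations have families of singular modules outside this framework.
We know of no later classification that goes beyond the meta-singular setting.

In the present paper we remove the meta-singularity hypothesis.
We measure a family only by the number of its free Taylor coefficients
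and assume nothing about the way it is parameterized.
Theorem~\ref{ThmMain} shows that there are just two possibilities.
Either the singular modules are no more numerous than a bounded number of functions of $n$ variables,
or they involve exactly one arbitrary function of all $n+1$ variables.
In the second case the differential function takes one of four normal forms.

Several ingredients have earlier sources.
Splitting with respect to unconstrained derivatives of a first integral is the method of~\cite{KP,BKP}.
Identity~\eqref{EqComplex} below defines relative Killing tensors of a flat space~\cite{Kr}.
For quadratic forms, Ferapontov and Moss~\cite{FM} identified it with linear degeneracy
and used its classical relation to quadratic line complexes.
Our normal forms are nonlinear analogues of the decomposition of linear operators
satisfying the Levi condition~\cite{Ch,DP}.
The division of complexes by the rank of their conormals is that of the theory
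of coisotropic hypersurfaces in Grassmannians~\cite{GKZ,KM}.
The condition $[\pi,\pi]=\Xi\wedge\pi$ comes from Jacobi geometry~\cite{Li},
and weighted symbols are due to Douglis and Nirenberg~\cite{DN}.

The main theorem is stated in Section~\ref{SecMain}.
In Section~\ref{SecConstruction} we construct large families for each normal form.
The converse occupies the next four sections.
Section~\ref{SecRelations} shows that two first integrals of a large family satisfy a first-order equation,
which yields the sharp bound and three cases.
One case leads to an involutive meta-singular module (Section~\ref{SecInvolutive}),
and the other two lead to line complexes (Section~\ref{SecComplexes}).
Section~\ref{SecDimension} determines which complexes are compatible with a given module dimension.
Second-order equations and a no-go statement are discussed in Section~\ref{SecExamples}.

\section{Families of singular modules of differential functions}\label{SecMain}

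We follow the notation of~\cite{BKP}.
Let $E$ be the space of points $e=(x,u)$, $x=(x_1,\dots,x_n)$, let $\mathrm J^r$ be the jet space
with coordinates $x$ and~$u_\alpha$, and let $D_i$ be the total derivatives.
Repeated indices are summed. All objects are real, smooth and local.

Modules are involutive, have dimension~$p$ with $0<p<n$, and satisfy the rank condition.
Such a module~$Q$ has $q:=n+1-p$ independent first integrals.
After a permutation of the~$x$'s it has a basis
$\p_s+\xi^{s\iota}\p_\iota+\eta^s\p_u$, where $s\leqslant p<\iota$.
The $r$-jets of $Q$-invariant graphs form a manifold~$\mathcal Q_{(r)}$,
on which $x$, $u$ and the derivatives of~$u$ with respect to the~$x_\iota$ are coordinates.
The \emph{singularity co-order} of~$Q$ for a differential function~$L$
is the order of $L|_{\mathcal Q_{(r)}}$ in these coordinates.
It is at most $k\geqslant0$ exactly when $L$ is locally constant on the fibers of
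$\mathcal Q_{(r)}\to\mathrm J^k$. This condition is invariant under point transformations.

We fix $0\leqslant k<r$ and a function~$L$ on an open set $\mathcal O\subset\mathrm J^r$
that has order~$r$ on every open subset of~$\mathcal O$.
Thus the symbol $\sigma_z(\zeta)=\sum_{|\alpha|=r}L_{u_\alpha}(z)\zeta^\alpha$
is a nonzero polynomial for a dense set of points~$z$.

\begin{definition}
Let $I^t\colon U\to\mathbb R^q$, $U\subset E$, be a smooth finite-parameter family of submersions
whose components are first integrals of modules~$Q^t$.
The family is \emph{admissible} if there is an open set $\mathcal O'\subset\mathcal O$ such that,
for each~$t$, the set $\mathcal Q^t_{(r)}\cap\mathcal O'$ projects onto~$U$ and $L$ has order at most~$k$ on it.
By $\rho_N$ we denote the greatest rank of the map $t\mapsto j^N_eI^t$
over all admissible families and all points $(t,e)$, with $\rho_N=0$ if there are none.
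\end{definition}

An arbitrary function of all variables contributes $\binom{N+n+1}{n+1}$ to~$\rho_N$.
Finitely many functions of at most $n$ variables contribute $O(N^n)$.
The freedom in the choice of first integrals is of the second kind, since $q\leqslant n$.

\begin{definition}
A \emph{complex polynomial} of degree~$d$ is a smooth family $P(x,u,u_{(1)};\zeta)$
of irreducible real forms of degree~$d$ in $\zeta=(\zeta_1,\dots,\zeta_n)$,
each having a real zero with $P_\zeta\ne0$, such that
\begin{equation}\label{EqComplex}
\zeta_iP_{u_i}=\lambda P
\end{equation}
for a family~$\lambda$ of linear forms in~$\zeta$.
We write $\mathcal P$ for the operator obtained by replacing $\zeta_i$ by~$D_i$,
with the coefficients placed on the left.
\end{definition}

By~\eqref{EqComplex}, the equation $P=0$ is preserved by the shifts $u_i\mapsto u_i+\varepsilon\zeta_i$.
It is therefore a condition on the plane spanned by $du-u_idx_i$ and $\zeta_idx_i$,
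that is, a complex of lines in $\mathbb P(T_e^*E)$.
Every form in the Pl\"ucker coordinates $\zeta_i$ and $u_i\zeta_j-u_j\zeta_i$,
with coefficients depending on~$(x,u)$, satisfies~\eqref{EqComplex} with $\lambda=0$.
We will often use the standard fact that a polynomial vanishing on an open piece
of the smooth part of $\{P=0\}$ is divisible by~$P$.

\begin{definition}\label{DefTypes}
The function~$L$ is of \emph{type} I, II, III or IV if $L=\bar L(x,\Omega)$,
where $\Omega$ consists of those generators in the corresponding item
that have order at most~$r$ and weight at most~$k$.
In items II--IV, $P$ is a complex polynomial and $j\geqslant0$.
\begin{enumerate}[I.]
\item
The generators are $u_\alpha$, of weight $\alpha_{p+1}+\dots+\alpha_n$.
\item
\emph{Monge cone.}
$P=\xi^i(x,u,\theta)\zeta_i$ with $\xi^1=1$, where the first-order function~$\theta$ is defined by
$\xi^i(x,u,\theta)u_i=\eta(x,u,\theta)$ and $\xi^i_\theta u_i\ne\eta_\theta$.
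The generators are $D^\alpha u$ and $D^\alpha\mathcal P^j\theta$, of weight~$|\alpha|$.
\item
\emph{Linear complex.}
$k\geqslant1$ and $P=\pi(du-u_idx_i,\zeta_jdx_j)$, where $\pi$ is a bivector field on~$E$
of constant rank $2m\geqslant4$ such that either

(a) $m\leqslant p$ and $[\pi,\pi]=\Xi\wedge\pi$ for a vector field~$\Xi$, or

(b) $\pi(dx_i,\cdot)=0$ for all $i>p+1$.

The generators are $u$, of weight~$0$, and $D^\alpha\mathcal P^ju_i$, of weight $|\alpha|+1$.
\item
\emph{Nonlinear complex.}
$d\geqslant2$, and $P$ does not depend on $\zeta_i$ for $i>p+1$.
The generators are $D^\alpha\mathcal P^ju$, of weight $|\alpha|+j(d-1)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{ThmMain}
There is a constant $C=C(n,r)$ such that, for all $0<p<n$ and $0\leqslant k<r$,
the following statements are equivalent.
\begin{enumerate}[\rm1)]
\item $\rho_N>C(N+1)^n$ for some~$N$.
\item $\rho_N\geqslant\binom{N+n+1}{n+1}$ for all~$N$.
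\item On a nonempty open subset of~$\mathcal O$ and up to a point transformation,
$L$ is of type {\rm I, II, III} or~{\rm IV}.
\end{enumerate}
For every $N$ satisfying the inequality in~{\rm1)} we have
\begin{equation}\label{EqBound}
\rho_N\leqslant\binom{N+n+1}{n+1}+(n-p)\binom{N+n}{n},
\end{equation}
with equality if $L$ is of type~{\rm II}.
\end{theorem}

The function $L=\p_1^ru$ is of type~II, so~\eqref{EqBound} is sharp for all $n$, $r$, $p$ and~$k$.

\begin{remark}
The normal forms of \cite[Theorem~19]{BKP} are type~I and the special case of type~II
with $p=1$, $\xi^2=u$, $\xi^i_\theta=0$ and $\eta=\theta$.
Since no fixed module is given here, the representation is obtained only on an open subset.
If 1) holds on every open subset of~$\mathcal O$, then 3) holds near each point of a dense open set.
We treat one dependent variable and singularity in the strong sense of~\cite{BKP}.
We do not claim that every solution of~\eqref{EqComplex} with $d\geqslant2$
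is proportional to a form in the Pl\"ucker coordinates.
\end{remark}

\section{Construction of singular modules}\label{SecConstruction}

Call a module~$Q$ \emph{adapted} to~$P$ if, at each point of $\mathcal Q_{(1)}$ in the domain considered,
$P$ vanishes on all covectors~$\zeta$ that annihilate the projection of~$Q$ to the space of~$x$.
These covectors are also the directions of the affine fibers of $\mathcal Q_{(1)}\to E$.

\begin{lemma}\label{LemWeights}
If $Q$ is adapted to~$P$, then the restriction of any generator of type {\rm II, III} or {\rm IV}
to $Q$-invariant jets has order at most its weight.
\end{lemma}

\begin{proof}
On $Q$-invariant jets the operators $\hat D_s=D_s+\xi^{s\iota}D_\iota$ act as prolonged vector fields,
so they preserve the class of functions of order at most~$w$ for each $w\geqslant0$.
Each $D_i$ raises this bound by one.
Substitute $D_s=\hat D_s-\xi^{s\iota}D_\iota$ into~$\mathcal P$.
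By adaptedness, the terms in which $d$ operators~$D_\iota$ act on the argument cancel.
Hence $\mathcal P$ maps functions of order at most~$w$ to functions of order at most $\max(1,w+d-1)$.
This settles types III and~IV.
In type~II the form $\theta_{u_i}\zeta_i$ is a nonzero multiple of~$P$.
Thus $\theta$ is locally constant on the fibers of $\mathcal Q_{(1)}\to E$,
and $\mathcal P$ is a combination of the~$\hat D_s$ with coefficients of order at most zero.
\end{proof}

\begin{proof}[Proof of $3)\Rightarrow2)$]
Choose $\Phi_0(x,u)$ whose level sets have jets in the domain of the normal form.
Let $\Phi$ run through the small perturbations of~$\Phi_0$ by polynomials of degree at most~$N$.
It suffices to complete~$\Phi$, smoothly in the parameters, to the first integrals of a module of co-order at most~$k$.

For type~I take $(\Phi,x_{p+1},\dots,x_n)$.
Each $u_\alpha$ restricts to a function of order at most $\alpha_{p+1}+\dots+\alpha_n$.
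In the other cases we construct an adapted module and apply Lemma~\ref{LemWeights}.

For type~II evaluate $\theta$ at $u_i=-\Phi_i/\Phi_u$.
The resulting vector field $\xi^i\p_i+\eta\p_u$ annihilates~$\Phi$.
Add $q-1$ further first integrals of this field.
The module obtained contains the field, so it is adapted by the local uniqueness of~$\theta$.
The added integrals have arbitrary initial data on a transversal hypersurface.
Hence the right hand side of~\eqref{EqBound} is attained.

For types III(b) and IV, choose a solution~$\Psi$ of
$P(x,u,-\Phi_i/\Phi_u;\Psi_i-\Psi_u\Phi_i/\Phi_u)=0$ by the method of characteristics,
starting from a zero of~$P$ with $P_\zeta\ne0$.
Take $(\Phi,\Psi,x_{p+2},\dots,x_n)$.
For $i>p+1$, the terms of~\eqref{EqComplex} containing~$\zeta_i$ show that $P_{u_i}$ is a multiple of~$P$.
So the equation $P=0$ is preserved by shifts of these $u_i$ and~$\zeta_i$, as well as by
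$u_{(1)}\mapsto u_{(1)}+\varepsilon\zeta$. The module is therefore adapted.

For type III(a) put $X_f=\pi(df,\cdot)$.
If $\pi(df,dg)=0$, then $[X_f,X_g]$ is a constant multiple of $[\pi,\pi](df,dg,\cdot)$
and hence lies in $\langle X_f,X_g\rangle$.
Suppose that $j<q$ independent, pairwise commuting functions have been chosen, the first being~$\Phi$.
On an open set of points and parameters their fields span an involutive distribution of constant rank at most~$m$.
It has at least $n+1-m\geqslant q$ independent first integrals, so one more commuting function can be added.
We end with $q$ commuting functions, and their module is adapted.
\end{proof}

The implication $2)\Rightarrow1)$ is clear. It remains to prove $1)\Rightarrow3)$ and~\eqref{EqBound}.

\section{Relations between variations of first integrals}\label{SecRelations}

Let $z$ be the $r$-jet at~$e$ of a graph~$S$.
For a function~$\psi$ on~$S$ vanishing at~$e$, put
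$\ell_z\psi=\sum_\alpha L_{u_\alpha}(z)\,\p^\alpha\psi(e)$.
This is the differential of~$L$ along the fiber of $\mathrm J^r\to E$, and $\psi$ represents a normal displacement of~$S$.
A point transformation multiplies such displacements by a nonvanishing function.

Assume~1), and take an admissible family and an open set of points $(t,e)$ on which the rank equals~$\rho_N$.
Write $I=(I^0,\dots,I^{q-1})$, $\Phi=I^0$ and $\Psi=I^1$.
After composing $I^t$ with a fixed diffeomorphism, we may assume that the jet $z=z(t,e)$
of the level set~$S$ of~$\Phi$ through~$e$ belongs to~$\mathcal O'$.
If $H$ is a form of degree greater than~$k$, the hypersurfaces
$\Phi-\Phi(e)=\varepsilon H(I^1-I^1(e),\dots,I^{q-1}-I^{q-1}(e))$
are invariant and have the same $k$-jet at~$e$. Therefore
\begin{equation}\label{EqSingular}
\ell_z\bigl(H(I^1-I^1(e),\dots,I^{q-1}-I^{q-1}(e))/\Phi_u\bigr)=0,
\end{equation}
where all functions are restricted to~$S$. In particular, $\sigma_z(d\Psi|_S)=0$.

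We add parameters so that the family is invariant under affine transformations of~$\mathbb R^q$ close to the identity.
Whatever holds for $(\Phi,\Psi)$ on an open set of points $(t,e)$
then also holds for nearby pairs of linear combinations of the~$I^j$.

To \emph{shrink} means to pass to a nonempty open subset.
We shrink finitely many times, often tacitly.
In this way the maps considered have constant rank and embedded images,
and the functions considered vanish either identically or nowhere.

A \emph{variation} is a derivative $V$ of~$I^t$ with respect to the parameters.
Its first two components are denoted by $\Phi'$ and~$\Psi'$.
For fixed~$t$ the variations form a vector space, which contains the constants.
A \emph{relation} is a linear differential equation on~$E$, with coefficients smooth in $(t,e)$,
that is satisfied by all variations.
A square system $A_{ij}f^j=0$ is \emph{nondegenerate} if there are integers $s_i$ and $w_j\geqslant0$
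such that $\ord A_{ij}\leqslant s_i+w_j$ and the determinant~$\Delta$
of the symbols of orders $s_i+w_j$ is a nonzero polynomial at each point.

The sizes, orders and weights of all systems to which the next lemma is applied
are bounded in terms of $n$ and~$r$. These bounds determine the constant~$C$.

\begin{lemma}\label{LemCounting}
Let $f^1,\dots,f^l$ be linear combinations of the components of~$V$ with smooth coefficients,
and let $\Phi'$ be such a combination of the~$f^j$.
Then no nondegenerate system of relations $A_{ij}f^j=0$ holds on an open set of points~$(t,e)$.
\end{lemma}

\begin{proof}
Put $w=\max w_j$ and $\delta=\deg\Delta$.
Filter the variations by the conditions that each~$f^j$ vanish at~$e$ to order $\mu+w_j$,
where $-w\leqslant\mu\leqslant N+1$.
At each level the leading Taylor terms are annihilated by the symbol matrix,
regarded as an operator with constant coefficients.
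Hence each of them is annihilated by $\Delta(\p)$.
This operator maps forms of degree~$\nu$ in $n+1$ variables onto forms of degree $\nu-\delta$,
so its kernel has dimension at most $\delta\binom{\nu+n-1}{n-1}$.
Summing over~$\nu$, we find that the $N$-jets of~$\Phi'$ span a space of dimension at most
$l\delta\binom{N+w+n}{n}\leqslant l\delta(w+1)^n(N+1)^n$.
The same bound holds for $q$ independent combinations of the~$I^j$ close to~$\Phi$.
Thus $\rho_N\leqslant ql\delta(w+1)^n(N+1)^n$, contrary to the choice of~$C$.
\end{proof}

\begin{lemma}\label{LemFirstRelation}
After shrinking, there is a function $F(e,a,b)$ of two independent covectors $a,b\in T_e^*E$,
depending only on the plane that they span, such that $F(e,d\Phi,d\Psi)=0$ and $F_b\ne0$.
\end{lemma}

\begin{proof}
Suppose that $(t,e)\mapsto(e,d\Phi,d\Psi)$ is a submersion.
The map to $(j^r_e\Phi,d\Psi)$ is nowhere a submersion, since otherwise $\sigma_z(\zeta)$
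would vanish on an open set of pairs $(z,\zeta)$.
So there is a relation $A\Phi'+B\Psi'=0$ with $\ord B\leqslant1$ and $2\leqslant\ord A\leqslant r$.
Writing it for $q$ independent combinations close to~$\Phi$ gives a system with diagonal principal part.
This contradicts Lemma~\ref{LemCounting}.

Hence the planes $\langle d\Phi,d\Psi\rangle$ fill a submanifold of positive codimension
in the Grassmann bundle, fibered over~$E$.
Choose $F$ vanishing on it with $(F_a,F_b)\ne0$.
If $F_b=0$, replace $a$ by $a+\varepsilon b$.
\end{proof}

From now on $a=d\Phi$, $b=d\Psi$, $X=F_b$ and $Y=-F_a$.
We regard vectors both as derivations and as linear forms on~$T_e^*E$.
Since $F$ depends only on the plane, the pair $(X,Y)$ becomes
\begin{equation}\label{EqPencil}
(X+\varepsilon Y,\,Y)\quad\text{at }(a+\varepsilon b,\,b),\qquad
(X,\,Y+\varepsilon X)\quad\text{at }(a,\,b+\varepsilon a).
\end{equation}
Varying the equation $F=0$ gives the relation
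\[
R:=X\Psi'-Y\Phi'=0.
\]
Applied to the variations with $(\Phi',\Psi')=(0,I^j)$ and $(I^j,0)$, it shows that $X,Y\in Q^t$.

\begin{proof}[Proof of~\eqref{EqBound}]
Choose combinations $\Psi_1,\dots,\Psi_{q-1}$ close to~$\Psi$ that form a basis together with~$\Phi$.
They satisfy relations $X_j\Psi_j'=Y_j\Phi'$ (no summation) with $X_j\ne0$.
If $j^N_e\Phi'=0$, then $j^{N-1}_e(X_j\Psi'_j)=0$, which leaves at most $\binom{N+n}n$ free coefficients
in each~$j^N_e\Psi'_j$. Finally, $q-1=n-p$.
\end{proof}

If $Y=\kappa X$, we put $\chi=\Psi'-\kappa\Phi'$, so that $R=X\chi+(X\kappa)\Phi'$.
After shrinking we are in one of three cases:
\begin{itemize}\itemsep=0ex
\item the \emph{involutive case}, $Y=\kappa X$ and $X\kappa=0$;
\item the \emph{special case}, $Y=\kappa X$ and $X\kappa\ne0$;
\item the \emph{nonspecial case}, $X\wedge Y\ne0$.
\end{itemize}

\section{Families leading to involutive meta-singular modules}\label{SecInvolutive}

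\begin{proposition}\label{PropInvolutive}
In the involutive case, $L$ is of type~{\rm I} on an open set, up to a point transformation.
\end{proposition}

\begin{proof}
\emph{Step 1: free variations.}
For $\Psi_1=\Psi,\Psi_2,\dots,\Psi_{q-1}$ as above we have the relations $X_j\chi_j=0$ (no summation),
where $\chi_j=\Psi_j'-\kappa_j\Phi'$.
Let $\tau(t,e)\in\mathbb R^q$ be the vector with $\tau^0=1$ on which all the forms~$\chi_j$ vanish.
The form~$\chi$ of any other combination close to~$\Psi$ also vanishes on~$\tau$,
since otherwise we would have a nondegenerate diagonal system.
Thus, as $\Psi$ runs through these combinations, the covectors $\nu=d\Psi-\kappa\,d\Phi$ fill an open piece of the space
\[
T(t,e)=\{y_jdI^j\mid y_j\tau^j=0\}.
\]

We claim that \emph{for every function~$f$ there is a variation with the same $(r{+}1)$-jet at~$e$ as~$f\tau$}.
Otherwise there is a relation $A\Phi'=B_j\chi_j$ of order at most $r+1$ with $A\ne0$.
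Give the~$\chi_j$ weight $r+1$ and $\Phi'$ weight~$0$.
Together with the relations $X_j\chi_j=0$ this forms a nondegenerate triangular system, which is impossible.

\emph{Step 2: a condition along a single leaf.}
Take $f=g\cdot(\Phi-\Phi(e))$ with arbitrary~$g$.
Under this variation the $r$-jets of~$S$ and of all $I^j|_S$ are stationary,
while $\Phi_u|_S$ changes at the rate~$g\Phi_u$.
Differentiating~\eqref{EqSingular}, we obtain $\ell_z(gH/\Phi_u)=0$. Hence
\begin{equation}\label{EqLeafwise}
\ell_z\psi=0\quad\text{whenever $\psi$ vanishes to order $k+1$ along~$\Sigma$},
\end{equation}
where $\Sigma\subset S$ is the leaf of~$Q^t$ through~$e$.

\emph{Step 3: a Hamiltonian.}
Extend $\kappa$ to a function of $(e,a,b)$ as the ratio of corresponding components of $Y$ and~$X$.
By~\eqref{EqPencil}, $\langle a,\kappa_b\rangle=1$.
Vary the identity $X\kappa=0$ along~$f\tau$, where $f$ vanishes to second order at~$e$.
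The result says that the Hessian of~$f$ vanishes on the pair $(X,\kappa_a+\kappa\kappa_b)$.
Therefore $\kappa_a=-\kappa\kappa_b$.
For any variation with $e$ fixed we now have
\[
\delta\nu=\mu-\langle\mu,\kappa_b\rangle a,\qquad \mu:=\delta b-\kappa\,\delta a,
\]
and so $\langle\delta\nu,\kappa_b\rangle=0$.

The covectors~$\nu$ fill a locally conic submanifold of~$T^*E$, fibered over~$E$.
By the last equality, $\kappa_b$ is conormal to its fiber.
Hence there is a function~$h$, homogeneous of degree one, that vanishes on this submanifold
and has fiber derivative~$\kappa_b$ at the base covector.
The projection of its Hamiltonian field~$X_h$ to~$E$ is transversal to~$S$.

\emph{Step 4: enlarging the leaves.}
Let $\vartheta$ be the Liouville form.
For a leaf $\Sigma=\{I^t=c\}$, let $\Lambda_0$ be the union of the spaces $T(t,e)$, $e\in\Sigma$,
taken near the base covector.
It has dimension $p+q-1=n$, and both $h$ and~$\vartheta$ vanish on it.
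The flow of~$X_h$ preserves $h$ and~$\vartheta$, and $\vartheta(X_h)=0$ where $h=0$.
So the flow-out $\Lambda=\Lambda^{t,c}$ of~$\Lambda_0$ is Lagrangian, with $\vartheta|_\Lambda=0$.
At points of~$\Lambda_0$ the projection $\Lambda\to E$ has rank $p+1$.

On the manifold of pairs $(t,\nu)$ with $\nu\in T(t,e)$, consider the map
\[
J(t,\nu)=j^r_\nu\Lambda^{t,I^t(e)}.
\]
After shrinking, its image is a submanifold~$K$ of the space of $r$-jets of submanifolds of~$T^*E$.

Take a tangent vector $(\dot t,\dot\nu)$ whose variation~$V$ has the $(r{+}1)$-jet of~$f\tau$
and for which $V(e)+dI(\dot e)=0$, so that $c$ is stationary.
Parameterize $\Lambda$ by $\Lambda_0$ and the flow time, and let $\dot\Lambda$ be its velocity.
The function $G=\vartheta(\dot\Lambda)$ is constant along the flow lines and equals $-y_jV^j$
at the point $y_jdI^j$ of~$\Lambda_0$. Hence its $(r{+}1)$-jet at~$\nu$ is zero.
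Differentiating $\vartheta|_\Lambda=0$ gives $d\vartheta(\dot\Lambda,\cdot)|_\Lambda=-dG$.
Thus the normal component of~$\dot\Lambda$ has zero $r$-jet.
It follows that $\dot\nu$ is tangent to~$\Lambda$
and that $\dot J$ is the derivative of $j^r\Lambda$ along~$\dot\nu$.
We use this twice.

First let $f(e)\ne0$. Then $\dot\nu$ is not tangent to~$\Lambda_0$.
The derivatives of $j^r\Lambda$ along~$\Lambda_0$ are tangent to~$K$,
and $T\Lambda=T\Lambda_0\oplus\mathbb RX_h$.
Hence the prolongation of~$X_h$ is tangent to~$K$ everywhere.
Consequently, the $r$-jets of each $\Lambda^{t,c}$ at \emph{all} nearby points belong to~$K$.
In particular, $\Lambda^{t,c}\to E$ has constant rank $p+1$.
Its image is a $(p{+}1)$-dimensional submanifold $\Gamma^{t,c}$ that meets~$S$ transversally along~$\Sigma$,
and $j^r\Lambda$ determines $j^r\Gamma$.

Next let $f(e)=0$ and $\dot e=0$. Then $\dot\nu$ is tangent to $T(t,e)$,
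and we can adjust it so that $\dot J=0$.
As $f$ varies, $z(t,e)$ moves in all directions of the fiber of $\mathrm J^r\to E$.
Hence $(J,z)$ is a submersion into the fiber product $K\times_E\mathrm J^r$.

\emph{Step 5: conclusion.}
By~\eqref{EqLeafwise}, $\ell_z$ annihilates the functions vanishing to order $k+1$ along $\Gamma\cap S$.
This property depends only on the $r$-jets of $\Gamma$ and~$S$.
By Step~4 it therefore holds for every nearby jet~$z$ and every nearby $\Gamma^{t,c}$ through its base point.
Fix $t$ and~$c^0$.
The corresponding leaves foliate a level set of~$\Phi$, so the manifolds~$\Gamma^{t,c}$ foliate a neighborhood of~$e$.
Choose coordinates in which they are the level sets of $(x_{p+1},\dots,x_n)$ and $S$ is a graph.
The property now reads $L_{u_\alpha}=0$ for $\alpha_{p+1}+\dots+\alpha_n>k$.
\end{proof}

\section{Families leading to line complexes}\label{SecComplexes}

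In this section and the next we treat the special and nonspecial cases.
A \emph{solution} means a pair $(\Phi,\Psi)$ satisfying $F(e,d\Phi,d\Psi)=0$.
Since $X\ne0$, the function~$\Phi$ and the Cauchy data of~$\Psi$ are arbitrary.
Thus the $l$-jets of solutions form a manifold~$\mathcal Z^l$.
The tangent space to its fiber over~$e$ is given by $j^{l-1}_eR=0$.

We attach a polynomial on~$T_e^*E$, the \emph{reduced symbol},
to a scalar operator $A\Phi'+B\Psi'$ considered modulo left multiples of~$R$.
\begin{itemize}
\item
In the nonspecial case, take a representative of least order~$l$.
The reduced symbol is $\sigma_l(A)X+\sigma_l(B)Y$, where $\sigma_l$ is the ordinary symbol of order~$l$.
It has degree $l+1$ and belongs to the ideal $(X,Y)$.
If it vanished identically, the order could be lowered modulo~$R$.
\item
In the special case, $\Phi'=-X\chi/(X\kappa)$ modulo~$R$.
The operator has a unique representative $A_0\chi$, and the reduced symbol is the symbol of~$A_0$.
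\end{itemize}
In both cases, composition with a vector field~$v$ multiplies the reduced symbol by~$v$.

\begin{lemma}\label{LemComplete}
Let $l=\max(r,n+2)$. After shrinking, the jets $j^l_e(\Phi,\Psi)$ of the family fill an open subset of~$\mathcal Z^l$.
\end{lemma}

\begin{proof}
Otherwise there is a relation of order at most~$l$ that is not a left multiple of~$R$.
After shrinking, its reduced symbol is nowhere zero.
Together with~$R$ it then forms a nondegenerate system.
In the nonspecial case we use equal weights.
In the special case we give $\chi$ weight~$1$ and $\Phi'$ weight~$0$,
and the determinant is $\pm(X\kappa)\sigma(A_0)$.
This contradicts Lemma~\ref{LemCounting}.
\end{proof}

\begin{lemma}\label{LemPolynomial}
After shrinking, the equation $F(e,du-u_idx_i,\zeta_idx_i)=0$ locally coincides with $P=0$
for a complex polynomial~$P$, and $P_\zeta\ne0$ there.
\end{lemma}

\begin{proof}
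For fixed $(x,u,u_{(1)})$ the equation defines a piece of a smooth hypersurface in the space of~$\zeta$.
By Lemma~\ref{LemComplete}, $\sigma_z$ vanishes on it for an open set of jets~$z$.
Choose $z$ as a smooth function of $(x,u,u_{(1)})$ with $\sigma_z\ne0$.
A factorization of a form into real irreducible factors can be chosen semialgebraically in its coefficients,
and hence smoothly on each stratum of a finite stratification~\cite{BCR}.
After shrinking, $\sigma_z$ is therefore a product of smooth families of irreducible forms.
One of them, $P$, vanishes on an open piece of $\{F=0\}$.
By irreducibility, $P_\zeta\ne0$ on a dense subset of this piece.
Since $F$ depends only on the plane, $\zeta_iP_{u_i}$ vanishes there too and is thus divisible by~$P$.
\end{proof}

\begin{lemma}\label{LemDegreeOne}
Let $d=1$. In the special case $P$ can be chosen as in type~{\rm II}.
In the nonspecial case $k\geqslant1$, and $P$ is defined, up to a factor and after shrinking,
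by a bivector field of rank at least four.
\end{lemma}

\begin{proof}
For $d=1$ the direction of~$X$ depends only on $e$ and~$a$.
Fix $e$ and choose a representative $X(a)$.
Then $\langle a,X(a)\rangle=0$, and the complex is given by $\langle b,X(a)\rangle=0$.

In the special case, \eqref{EqPencil} shows that the direction of $X(a)$ is stationary along the hyperplane $X(a)^\perp$.
It is not stationary in transversal directions, because $\langle a,X(a)\rangle=0$.
So it traces a curve $\xi^i(x,u,\theta)\p_i+\eta(x,u,\theta)\p_u$ with $\xi^i_\theta u_i\ne\eta_\theta$.
We normalize $\xi^1=1$ after permuting the~$x$'s.

Consider the nonspecial case.
For $a$ and $b$ in a small convex cone, \eqref{EqComplex} shows that the equations
$\langle b,X(a)\rangle=0$ and $\langle a,X(b)\rangle=0$ are equivalent.
Choose two close points $a_0,b_0$ on a line of the complex. By~\eqref{EqPencil}, $X(a_0)\wedge X(b_0)\ne0$.
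Choose $b_1,\dots,b_{n-1}$ near~$a_0$ that form, together with~$b_0$, a basis of $X(b_0)^\perp$
and satisfy $\langle b_i,X(a_0)\rangle\ne0$.
By~\eqref{EqPencil}, $X(b_0+\varepsilon b_i)$ is parallel to $X(b_0)+\varepsilon Y_i$ for a fixed vector~$Y_i$.

Near~$a_0$ the functions $\langle b_0,X(a)\rangle$ and $\langle a,X(b_0)\rangle$
vanish simply on the same hypersurface. Rescale $X(a)$ near~$a_0$ so that they coincide.
Apply the symmetry of the equation to $a$ and $b_0+\varepsilon b_i$, where
$\varepsilon=-\langle b_0,X(a)\rangle/\langle b_i,X(a)\rangle$.
This gives $\langle b_i,X(a)\rangle=\langle a,Y_i\rangle$.
Thus $n$ components of $X(a)$ are linear in~$a$.
By $\langle a,X(a)\rangle=0$, the product of the last component with $\langle a,X(b_0)\rangle$ is a quadratic form.
This form vanishes on a piece of the hyperplane $X(b_0)^\perp$, so the last component is linear too.
Hence $X(a)=\pi(a,\cdot)$ for a bivector~$\pi$, and the construction is smooth in~$e$.
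Rank two would force $X\wedge Y=0$.

Finally, suppose that $k=0$ in the nonspecial case.
Let $z_\varepsilon$ be the jet at~$e$ of the level set~$S_\varepsilon$ of $\Phi+\varepsilon\Psi$.
Then $L(z_\varepsilon)$ does not depend on~$\varepsilon$.
Let $y$ vanish at~$e$, with $dy=\gamma$ there.
By Lemma~\ref{LemComplete} there is a variation for which $(\Phi',\Psi')$
has the $r$-jet of $(X(\gamma)y^r,Y(\gamma)y^r)$.
The corresponding derivative of $L(z_\varepsilon)$ is
\[
-r!\,\sigma_{z_\varepsilon}(\gamma|_{S_\varepsilon})\,(X+\varepsilon Y)(\gamma)/(\Phi_u+\varepsilon\Psi_u).
\]
This is a nonzero polynomial in~$\gamma$ that does not depend on~$\varepsilon$
and is divisible by all the forms $X+\varepsilon Y$. This is impossible.
\end{proof}

The next lemma is valid after any further shrinking and in any coordinates in which $S$ is a graph.

\begin{lemma}\label{LemNormalForm}
On an open set, $L=\bar L(x,\Omega)$, where $\Omega$ is as in type {\rm II}, {\rm III} or~{\rm IV}
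according to the shape of~$P$.
\end{lemma}

\begin{proof}
Take a solution with jet in the open set of Lemma~\ref{LemComplete}.
Subtract constants so that $\Phi(e)=\Psi(e)=0$, and put $\phi=\Psi|_S$.
The identity $\ell_z(\phi^{k+1}/\Phi_u)=0$ involves only the $r$-jet of the solution.
By~\eqref{EqSingular}, it holds for all nearby solutions.
Replace $\Phi$ by $\Phi/(1+\varepsilon g(x))$ and keep the Cauchy data of~$\Psi$.
This changes neither $S$ nor~$\phi$, so
\begin{equation}\label{EqTransversal}
\ell_z(g\phi^{k+1})=0\quad\text{for every function~$g$}.
\end{equation}
Solutions define adapted modules of dimension $n-1$.
By Lemma~\ref{LemWeights} and the same argument, the linearization of a generator of weight~$w$
annihilates all functions $g\phi^{w+1}$.

After a linear change of the variables on which $P$ depends, the coefficient of~$\zeta_1^d$ in~$P$ is nonzero.
The products $\zeta^\alpha P^j$ with $\alpha_1<d$ then form a basis of the polynomial ring.
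We choose functions $\omega_{\alpha j}$ whose symbols are nonzero multiples of these products.
\begin{itemize}\itemsep=0ex
\item
In type~II take $D^\alpha u$ for $j=0$ and $D^\alpha\mathcal P^{j-1}\theta$ for $j>0$.
\item
In type~IV take $D^\alpha\mathcal P^ju$.
\item
In type~III keep $u$ and the~$u_i$ in orders zero and one.
In higher orders take $D^{\alpha-\delta_i}\mathcal P^ju_i$ with some $\alpha_i>0$ if $\alpha\ne0$,
and take $P_{\zeta_i}\mathcal P^{j-1}u_i$ if $\alpha=0$.
The last functions are expressed through generators of weight at most one.
\end{itemize}
Together with~$x$ these functions are local coordinates on~$\mathrm J^r$, since their Jacobian is block triangular.
Each coordinate $\omega_{\alpha j}$ of weight $w>k$ has $w=|\alpha|+j(d-1)$ and order $w+j$.
In type~III this uses $k\geqslant1$.

Suppose that $L$ depends on a coordinate of weight greater than~$k$.
Let $w$ be the greatest such weight, and let $j$ be greatest among the coordinates of weight~$w$ that occur in~$L$.
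Apply~\eqref{EqTransversal} to $\psi=\phi^wy^j$, where $y(e)=0$.
Put $\zeta=d\phi$ and $\gamma=dy$ at~$e$.
Coordinates of smaller weight do not contribute, by the first paragraph.
Coordinates of weight~$w$ with smaller~$j$ do not contribute, because $\psi$ vanishes to order $w+j$.
The remaining ones contribute through their symbols.
Since $P(\zeta)=0$, the coefficient of~$\varepsilon^w$ in
$(\varepsilon\zeta+\gamma)^\alpha P(\varepsilon\zeta+\gamma)^j$ is $\zeta^\alpha(P_\zeta\cdot\gamma)^j$.
We obtain
\[
(P_\zeta\cdot\gamma)^j\sum_\alpha c_\alpha L_{\omega_{\alpha j}}(z)\,\zeta^\alpha=0,
\]
where the factors $c_\alpha\ne0$ do not depend on $\zeta$ or~$\gamma$.
Here $\gamma$ is arbitrary and, for fixed~$z$, $\zeta$ runs through an open piece of $\{P=0\}$.
So the sum is divisible by~$P$. Its degree in~$\zeta_1$ is less than~$d$, and hence it vanishes.
This contradicts the choice of $w$ and~$j$.
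\end{proof}

\section{Line complexes and the dimension of modules}\label{SecDimension}

It remains to obtain the conditions involving~$p$ in types III and~IV.
Type~II has no such condition, and III(b) and IV impose none when $p=n-1$.
We therefore assume that $q\geqslant3$, and that $d\geqslant2$ in the special case.

Put $\mathcal D=\langle X,\ F_{bb}\gamma\mid X(\gamma)=0\rangle$.
This is the tangent space to the cone swept out by the direction of~$X$ when $a$ is fixed and $b$ varies in the complex.
If $d\geqslant2$, then $\dim\mathcal D\geqslant2$ after shrinking,
since otherwise a piece of $\{P=0\}$ would be a piece of a hyperplane.

\begin{lemma}\label{LemGauss}
In the special case, $\mathcal D\subset Q^t$.
\end{lemma}

\begin{proof}
Suppose that two combinations $\Psi_1,\Psi_2$ close to~$\Psi$ give nonparallel vectors $X_1,X_2$.
Then $\Phi,\Psi_1,\Psi_2$ are independent.
With $\Psi_3=(\Psi_1+\Psi_2)/2$ we have three relations $X_j\chi_j+c_j\Phi'=0$ (no summation), where $c_j\ne0$.
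If $2\kappa_3\ne\kappa_1+\kappa_2$, they form a system with diagonal principal part for the three independent forms~$\chi_j$.
Otherwise $2\chi_3=\chi_1+\chi_2$.
Giving $\chi_1,\chi_2,\Phi'$ the weights $1,1,0$, we get the determinant
\[
c_3X_1X_2-\tfrac12X_3(c_2X_1+c_1X_2),
\]
which is nonzero by unique factorization.
Both alternatives contradict Lemma~\ref{LemCounting}.
Hence $F_{bb}\,dI^j$ is parallel to~$X$ for all~$j$.
By the symmetry of~$F_{bb}$, all $dI^j$ annihilate~$\mathcal D$.
\end{proof}

For a solution $(\Phi,\Psi)$, let $W$ be the distribution generated under Lie brackets
by $X$ and~$Y$ in the nonspecial case, and by~$\mathcal D$ in the special case.
For members of the family these brackets lie in~$Q^t$.
By Lemma~\ref{LemComplete}, we obtain an open set of jets of solutions on which $W$ is an involutive distribution
of constant rank~$p'$, $2\leqslant p'\leqslant p$, annihilated by $a$ and~$b$.
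It is a differential function of the solution and does not change when constants are added to $\Phi$ and~$\Psi$.

\begin{proposition}\label{PropDimension}
If $d=1$ and $W=\langle X,Y\rangle$, then condition {\rm III(a)} holds.
In all other cases $W$ is contained in an involutive distribution~$M$ on~$E$ of rank $p'+2$
that does not depend on the solution and is transversal to~$S$.
\end{proposition}

\begin{proof}
\emph{Step 1: the first assertion.}
The annihilator of~$Q^t$ is isotropic for~$\pi$, so $q\leqslant n+1-m$, that is, $m\leqslant p$.
Involutivity of $\langle X_\Phi,X_\Psi\rangle$ means that $[\pi,\pi](a,b,c)=0$
for an open set of isotropic pairs $(a,b)$ and all $c$ orthogonal to them.
The quadric $\pi(a,b)=0$ is irreducible, so this holds for all isotropic pairs
with $\pi(a,\cdot)\wedge\pi(b,\cdot)\ne0$.
For $c\in\ker\pi$ it follows that $[\pi,\pi](\cdot,\cdot,c)$ is a multiple of~$\pi$.
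After subtracting a term $\Xi_1\wedge\pi$, we are left with a trivector in the image of~$\pi$ that vanishes on isotropic triples.
These triples span the primitive part of the third exterior power.
By the Lefschetz decomposition the remainder is of the form $\Xi_2\wedge\pi$.
The sum $\Xi=\Xi_1+\Xi_2$ is unique and hence smooth.

From now on we exclude this case, and variations are arbitrary variations of solutions.
For a section~$v$ of~$W$, put $\Theta(v)=\delta v\bmod W$.
This is a linear differential operator in $(\Phi',\Psi')$, taken modulo~$R$, with values in $TE/W$.
Let $\nabla_vZ=[v,Z]\bmod W$ be the natural flat connection along~$W$.
Varying the involutivity of~$W$ shows that $\Theta$ is closed:
\[
\nabla_v\Theta(v')-\nabla_{v'}\Theta(v)=\Theta([v,v']).
\]
For any closed operator-valued form, the reduced symbols of top degree satisfy $v\,\sigma_{v'}=v'\sigma_v$.
Since $p'\geqslant2$, they have the form $\sigma_v=v\,h$ with a vector-valued polynomial~$h$.
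The reduced symbol of~$\Theta(X)$ has degree at most two.
So the same is true for all~$\Theta(v)$, and we write their parts of degree two as $v\,h$ with $h$ linear.

\emph{Step 2: the components of~$h$ lie in $\langle X,Y\rangle$.}
In the special case, the expression for $\Theta(X)$ gives
$h(\gamma)=-(F_{ba}\gamma+\kappa F_{bb}\gamma)/(X\kappa)\bmod W$.
Let $\nu$ annihilate~$W$. The direction $(\delta a,\delta b)=(0,\nu)$ is tangent to $\{F=0\}$.
Differentiating $F_a+\kappa F_b=0$ in this direction shows that
$\langle\nu,h(\gamma)\rangle$ is a multiple of~$X(\gamma)$.

In the nonspecial case with $W\ne\langle X,Y\rangle$, the components of~$v\,h$ lie in the prime ideal $(X,Y)$,
and some $v\in W$ does not. The claim follows.

Now let $W=\langle X,Y\rangle$ and $d\geqslant2$.
On the tangent vector $(\delta a,\delta b)=(X(\gamma)\gamma,Y(\gamma)\gamma)$
we have $\Theta(v)=v(\gamma)h(\gamma)$.
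Take $X(\gamma)=0$. Then $\delta a=0$ and $\Theta(X)=0$, whence $\mathcal D=W$.
So the restriction of~$F_{bb}$ to~$X^\perp$ is a nonzero multiple of~$Y^2$.
Thus, for fixed~$a$, the direction of~$X$ traces a curve, and $W$ is determined by the point of this curve.
Therefore $\Theta(Y)$ is a multiple of $Y(\delta b)=Y(\gamma)^2$.
This shows that $h$ is a multiple of~$Y$ on~$X^\perp$.

\emph{Step 3: the form of~$\Theta$.}
By Step~2 there are sections $Z_1,Z_2$ of $TE/W$ such that the closed form
$\Theta_0=\Theta-\nabla(\Phi'Z_1+\Psi'Z_2)$ has reduced symbols of degree at most one.
Write their parts of degree one as~$v\,h_0$.

In the special case, we absorb $\chi h_0$ into $\Phi'Z_1+\Psi'Z_2$.
The remainder is closed and has degree zero, so $\Theta_0=0$.
In the nonspecial case with $W\ne\langle X,Y\rangle$, the ideal argument gives $h_0=0$, and again $\Theta_0=0$.
If $W=\langle X,Y\rangle$, then $\Theta_0(X)=\Phi'h_0$ and $\Theta_0(Y)=\Psi'h_0$.

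Since $\Theta$ vanishes on constant variations, we obtain in all cases
\begin{equation}\label{EqTheta}
\Theta(v)=v(\Phi')Z_1+v(\Psi')Z_2.
\end{equation}
Moreover, $\nabla Z_1=\nabla Z_2=0$ when $\Theta_0=0$, and $\nabla_YZ_1=\nabla_XZ_2=0$ in the remaining case.

By~\eqref{EqTheta}, $W$ depends only on $(e,a,b)$.
For generic $v\in W$, the values $v(\Phi')$ and $v(\Psi')$ are independent on the tangent space to $\{F=0\}$.
Hence $Z_1$ and~$Z_2$ also depend only on $(e,a,b)$.
Varying $a(v)=b(v)=0$ gives $a(Z_1)=b(Z_2)=-1$ and $a(Z_2)=b(Z_1)=0$.
Thus $M:=W+\langle Z_1,Z_2\rangle$ has rank $p'+2$, it is transversal to~$S$, and $W=M\cap\ker a\cap\ker b$.

\emph{Step 4: $M$ does not depend on $(a,b)$.}
Represent the~$Z_i$ by vectors depending on $(e,a,b)$, and let $\nu(e,a,b)$ annihilate~$M$.
By~\eqref{EqTheta}, $\langle\nu,\delta v\rangle=0$ for sections~$v$ of~$W$.
For each~$i$ choose a section $v(e,a,b)$ with $\nabla_vZ_i=0$ that is not parallel to~$X$ in the special case.
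Vary the identity $\langle\nu,[v,Z_i]\rangle=0$, using variations with zero $1$-jet at~$e$.
This gives $v\langle\nu,\delta Z_i\rangle=0$ at~$e$.
Hence the ordinary symbol of the first-order operator $\langle\nu,\delta Z_i\rangle$, multiplied by~$v$,
is a polynomial multiple of the symbol $(-Y,X)$ of~$R$.
The form~$v$ does not divide both $X$ and~$Y$, so that symbol is itself a multiple of $(-Y,X)$.
Therefore $\langle\nu,\delta Z_i\rangle=0$ on the tangent space to $\{F=0\}$, as required.

\emph{Step 5: $M$ is involutive.}
Let $\nu$ be a one-form on~$E$ annihilating~$M$.
If $\nabla Z_1=\nabla Z_2=0$, then $[W,M]\subset M$, so $d\nu|_M$ is a multiple of $(a\wedge b)|_M$.
Since $a$ runs through an open set and $M$ has rank at least four, $d\nu|_M=0$.
In the remaining case $d\geqslant2$.
The equality $d\nu|_W=0$ means that $(d\nu\wedge a\wedge b)|_M=0$ on the complex.
If $d\nu|_M\ne0$, this is a nontrivial bilinear equation in $(a,b)$, which forces $d=1$.
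Thus $d\nu|_M=0$ again.
\end{proof}

\begin{proof}[Proof of $1)\Rightarrow3)$]
The involutive case is Proposition~\ref{PropInvolutive}.
In the other cases, Lemmas \ref{LemPolynomial} and~\ref{LemDegreeOne} provide~$P$.
If $P$ is of type~II, if $p=n-1$, or if III(a) holds, we apply Lemma~\ref{LemNormalForm} at once.
Otherwise the distribution~$M$ of Proposition~\ref{PropDimension} has at least $n-p-1$ independent first integrals.
We take them as $x_{p+2},\dots,x_n$ and complete the coordinates so that $S$ is a graph.
Since $X\in M$, the derivatives $P_{\zeta_i}$ with $i>p+1$ vanish on a piece of $\{P=0\}$ and hence identically.
This is the condition of type III(b) or~IV, and Lemma~\ref{LemNormalForm} completes the proof.
\end{proof}

\section{Quasi-linear second-order PDEs and a no-go statement}\label{SecExamples}

\begin{corollary}
Let $L=a^{ij}(x,u,u_{(1)})u_{ij}+b(x,u,u_{(1)})$, where $(a^{ij})$ is indefinite and has rank at least three.
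Put $p=n-1$ and $k=1$.
The statements of Theorem~\ref{ThmMain} hold if and only if, on some open set,
either $L$ is of type~{\rm I} up to a point transformation or $P=a^{ij}\zeta_i\zeta_j$ satisfies~\eqref{EqComplex}.
\end{corollary}

\begin{proof}
In types II--IV the symbol is divisible by the complex polynomial.
Here the symbol is irreducible, so the two are proportional.
Conversely, if $P$ satisfies~\eqref{EqComplex}, then $L=\mathcal Pu+b$ is of type~IV.
\end{proof}

Thus the second alternative is the linear degeneracy condition of~\cite{FM}.

The next two examples have no meta-singular modules of any dimension.
We use the following consequence of \cite[Theorem~19]{BKP}.
If $L$ has a meta-singular module, then there is a nonvanishing one-form~$\nu$ on~$E$
such that $\sigma_z(\nu|_S)=0$ for an open set of jets~$z$.
Moreover, either $\nu$ can be chosen closed or the symbol has a linear factor.

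\begin{example}
Let $L=u_{tt}-G(u)\Delta u$ with at least two space variables, where $G>0$ and $G_u\ne0$.
The symbol is irreducible and does not depend on first derivatives.
So $L$ is of type~IV with $p=n-1$ and $k=1$.
A meta-singular module would give a function~$y$ with $dy\ne0$ such that
\[
(y_t+y_uu_t)^2=G(u)\,|\nabla y+y_u\nabla u|^2
\]
identically in the first derivatives of~$u$.
This forces $y_u=0$, and then $G_u\ne0$ forces $dy=0$.
\end{example}

\begin{example}
For timelike minimal hypersurfaces in Minkowski space, the symbol is proportional to
$g(a,a)g(b,b)-g(a,b)^2$, where $a=du-u_idx_i$, $b=\zeta_idx_i$ and $g$ is the inverse metric.
This is a quadratic form in the Pl\"ucker coordinates, so the equation is of type~IV
with $p=n-1$ and $k=1$ when $n\geqslant3$.
For $n=2$ we have the Born--Infeld equation.
Every null vector field is singular for it, and it is of type~II with the null cone as the Monge cone.
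A form~$\nu$ as above would satisfy $g(\nu,\nu)\,g=g(\nu,\cdot)^2$, which is impossible.
\end{example}

The existence of reduction modules for one-parameter families of solutions
was proved in \cite[Section~9]{BKP} under the meta-singularity hypothesis.
It extends to all four types.

\begin{corollary}
Let $L$ be of type {\rm I, II, III} or~{\rm IV} with $p=n-1$ and $k=1$.
Let $\Phi(x,u)=\varkappa$, $\Phi_u\ne0$, be a one-parameter family of solutions of $L=0$
whose jets lie in the domain of the normal form.
Then, locally, these solutions are invariant with respect to a module~$Q$ of co-order at most one.
If the derivative of $L|_{\mathcal Q_{(r)}}$ with respect to its first-order argument does not vanish,
then $Q$ reduces the equation to $\varphi_\omega=0$.
\end{corollary}

\begin{proof}
Section~\ref{SecConstruction} completes~$\Phi$ to first integrals $(\Phi,\Psi)$ of such a module.
With the ansatz $\Phi=\varphi(\omega)$, $\omega=\Psi$, the restriction of~$L$
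is a function of the point of~$E$ and of~$\varphi_\omega$.
It vanishes at $\varphi_\omega=0$, since constant functions~$\varphi$ give solutions.
By Hadamard's lemma it is locally the product of~$\varphi_\omega$ and a nonvanishing function.
\end{proof}

\end{document}
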